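\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Tubes around minimal submanifolds and radial measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $r$-neighborhood of a minimal hypersurface of $\R^n$, $n\ge 3$, covers at least as much of any sphere as the $r$-neighborhood of a hyperplane lying at the same distance from the center. Hence hyperplanes minimize the measure of tubes for every radial measure. This answers, for minimal hypersurfaces, a question of Akopyan and Karasev. We also obtain sharp inequalities in hyperbolic space, in the sphere and, for an explicit class of measures, in every codimension.
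\end{abstract}

\maketitle

\section{Introduction}

In \cite{Klartag} Theorem 1.1, Klartag proved the following inequality for the non-empty zero set $Z$ of a holomorphic map $\mathbb{C}^N\to\mathbb{C}^j$:
\begin{equation}\label{Tube}
\mu(Z+r)\ \ge\ \mu(E+r)\qquad\hbox{for all } r>0,
\end{equation}
where $\mu$ is the standard Gaussian measure, $Z+r$ is the set of points at distance at most $r$ from $Z$, and $E$ is a complex affine subspace of codimension $j$ lying at the same distance from the origin as $Z$. It is a counterpart, for one prescribed fibre, of Gromov's waist theorem \cite{Gromov}.

Klartag asked what role the complex structure plays in his argument, and singled out minimal surfaces as a test case. Akopyan and Karasev (\cite{AK}, Section 5) then asked for which measures and which submanifolds \eqref{Tube} holds, with the critical points of the volume in mind. Our purpose is to answer this question for minimal hypersurfaces and radial measures. We show that no condition on the measure is needed. If $Z\subset\R^n$, $n\ge3$, is a properly immersed minimal hypersurface, or the support of a stationary $(n-1)$-varifold, and if $E$ is a hyperplane at the same distance from the origin, then (see Theorem \ref{Hypersurface})
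\begin{equation}\label{Sphere}
\area\big((Z+r)\cap S_R\big)\ \ge\ \area\big((E+r)\cap S_R\big)\qquad\hbox{for all } R,r>0 .
\end{equation}
Therefore \eqref{Tube} holds for every finite radial measure (Corollary \ref{Answer}). We also give an explicit lower bound for the difference of the two sides of \eqref{Sphere}. For a connected smooth hypersurface, equality for a single non-trivial pair $(R,r)$ forces it to be a hyperplane (Corollary \ref{Equality}).

Inequality \eqref{Sphere} is the case $k=1$ of a result valid in every codimension $k$. In Theorem \ref{MainTheorem}, we prove \eqref{Tube} for all stationary varifolds of codimension $k$ and for the measures
$$\frac{1}{\Gamma\left(\frac{k-1}{2}\right)}\,\big(R^2-|x|^2\big)_+^{\frac{k-3}{2}}\,dx ,$$
read as a multiple of the area measure of $S_R$ when $k=1$. For $k\le3$, and so for complex hypersurfaces, this gives all non-increasing radial densities, including the uniform measure of a ball. We do not decide whether arbitrary radial measures are allowed when $k\ge2$.

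Let us compare this with earlier work. For general radial measures, Akopyan and Karasev \cite{AK} obtained \eqref{Tube} under a symmetry assumption, namely for zero sets of odd continuous maps and of homogeneous holomorphic maps. They also treated closed minimal submanifolds of the round sphere with its uniform measure. On the other hand, they showed that Gromov's theorem is false for the area measure of $S_R$ when $n\ge3$, so that \eqref{Sphere} has no analogue for fibres of continuous functions. For the uniform measure of a ball, the limit $r\to0$ of \eqref{Tube} is the area estimate conjectured by Alexander and Osserman \cite{AO} and proved by Brendle and Hung \cite{BH}. Naff and Zhu \cite{NZ} extended this estimate to hyperbolic space and, under some restrictions, to the sphere. In Section 5, we prove the corresponding inequalities for tubes of positive radius around minimal hypersurfaces: on every geodesic sphere in hyperbolic space, and in the geodesic balls with $R+r<\frac\pi2$ in the sphere.

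Two of our tools are classical. The first is the upper bound for the Laplacian of the distance to a minimal submanifold, which goes back to Heintze and Karcher \cite{HK}. The second is its use along the heat flow (see for example \cite{Thompson}), which only reaches Gaussian measures and their mixtures. The new step is to compute the defect in the Gaussian inequality exactly and to show that, up to a power of the variable, it is the Laplace transform of a positive measure. Behind this lies a hyperbolic differential inequality in the two radii $R$ and $r$, which we use directly in Section 5. It is a one-sided form of the equation in \'Asgeirsson's mean value theorem \cite{Asgeirsson}, and our treatment of it is related to Weinstein's maximum principle for the Euler-Poisson-Darboux equation \cite{Weinstein}.

Our notation is the following:
\begin{itemize}
\item $n\ge3$ is the dimension of the ambient space, $1\le m\le n-1$ and $k=n-m$,
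\item $B_R$ and $S_R$ are the open ball and the sphere of radius $R$ about the origin, $\vol$ is the $n$-dimensional measure and $\area$ is the $(n-1)$-dimensional measure,
\item if $Z$ is a non-empty set, $d_Z$ is the distance to $Z$ and $Z+r=\{d_Z\le r\}$,
\item if $A$ is a symmetric bilinear form and $P$ is a linear subspace, $\tr_PA$ is the trace of $A$ on $P$,
\item $t_+=\max(t,0)$ and $t_-=\max(-t,0)$,
\item a measure on $\R^n$ is radial if it is invariant under the orthogonal group.
\end{itemize}

Section 2 collects the properties of the distance function that we need. Section 3 introduces the measures under consideration and studies a Laplace transform. The Euclidean inequality is proved in Section 4, and its hyperbolic and spherical versions in Section 5. In Section 6, we return to Euclidean hypersurfaces and to the question of Akopyan and Karasev.

\section{The distance function to a minimal set}

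Minimality will only be used through the maximum principle. We therefore work with the following class of sets, which are the $(m,0)$ sets of White \cite{White}.

\begin{definition}
Let $U\subset\R^n$ be open. A non-empty relatively closed subset $Z$ of $U$ is $m$-minimal in $U$ if, whenever $f$ is a $C^2$ function and $f_{\vert Z}$ has a local maximum at $z$, the sum of the $m$ smallest eigenvalues of $\Hess f(z)$ is at most $0$. When $U=\R^n$, we say that $Z$ is $m$-minimal.
\end{definition}

This sum is the minimum of $\tr_P\Hess f(z)$ over all $m$-planes $P$. The next lemma is standard (see \cite{White}), and we include its short proof.

\begin{lemma}\label{Examples}
\begin{enumerate}
\item The support of a non-zero stationary $m$-varifold in $U$ is $m$-minimal in $U$.
\item Let $\Omega\ne\R^n$ be an open set with $C^2$ boundary whose mean curvature vector points into $\Omega$ or vanishes. Then $\R^n\setminus\Omega$ is $(n-1)$-minimal.
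\item If $Z$ is $m$-minimal in $B_L$, then $Z\cup(\R^n\setminus B_L)$ is $m$-minimal.
\end{enumerate}
\end{lemma}
\proof (1) Let $Z$ be the support and suppose that the condition fails for $f$ at $z$. After subtracting a small multiple of $|x-z|^2$ from $f$, we can find a small closed ball $B$ about $z$ such that $z$ is the only maximum point of $f$ on $Z\cap B$ and $\tr_P\Hess f>0$ on $B$ for all $m$-planes $P$. Choose $c<f(z)$ with $f<c$ on $Z\cap\partial B$, and a smooth non-decreasing function $\chi$ that vanishes exactly on $(-\infty,c]$. The field $X=\chi(f)\nabla f$ vanishes near $Z\cap\partial B$, so it agrees near $Z\cap B$ with a field compactly supported in the interior of $B$. Its tangential divergence is at least $\chi(f)\tr_P\Hess f$, which is non-negative on $B$ and positive near $z$. This contradicts stationarity.

(2) At an interior maximum point, $\Hess f\le0$. At a maximum point $z\in\partial\Omega$, the vector $\nabla f(z)$ is a non-negative multiple of the normal pointing into $\Omega$. If $P=T_z\partial\Omega$ and $H$ is the mean curvature vector, then
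$$\tr_P\Hess f=\Delta_{\partial\Omega}f-\langle H,\nabla f\rangle\le0 .$$

(3) The union is closed, and through each point outside $B_L$ it contains a whole hyperplane. \endproof

By (1), images of proper minimal immersions of $m$-manifolds without boundary are $m$-minimal. So are complex analytic sets of pure real dimension $m$, since they minimize area.

Let $Z$ be a non-empty closed subset of $\R^n$ and let $u=d_Z^2$. The function $u$ is locally Lipschitz and
\begin{equation}\label{Eikonal}
|\nabla u|^2=4u\quad\hbox{almost everywhere.}
\end{equation}
The following proposition is the Laplacian comparison in our setting. The translation argument in its proof is familiar from the work of Ambrosio and Soner \cite{AS}.

\begin{proposition}\label{Laplacian}
If $Z$ is $m$-minimal, then the distribution
$$\sigma_Z=2k-\Delta(d_Z^2)$$
is a non-negative Radon measure. Furthermore $\sigma_Z(B_R)\le C(R^{n-1}+R^n)$ for all $R>0$, where $C$ depends only on $n$ and $d_Z(0)$. If $Z$ is an affine $m$-plane, then $\sigma_Z=0$.
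\end{proposition}
\proof The function $|x|^2-u(x)=\sup_{z\in Z}\,(2\langle x,z\rangle-|z|^2)$ is convex. By Alexandrov's theorem (\cite{EG}, Sections 6.3 and 6.4), $u$ has a second order Taylor expansion at almost every $x$, with Hessian $A(x)\le2I$. Moreover the distributional Hessian of $u$ is the sum of $A(x)\,dx$ and of a singular measure with negative semi-definite values. It is thus enough to prove that $\tr A(x)\le2k$ at such a point $x$.

Let $z\in Z$ be a point nearest to $x$. For every $z'\in Z$, we have
$$u(x+z'-z)\le|x-z|^2=u(x).$$
Hence, for every $\epsilon>0$, the restriction to $Z$ of the polynomial
$$z'\mapsto\langle\nabla u(x),z'-z\rangle+\tfrac12\big\langle (A(x)-\epsilon I)(z'-z),z'-z\big\rangle$$
has a local maximum at $z$. Letting $\epsilon\to0$, we see that the $m$ smallest eigenvalues of $A(x)$ have a non-positive sum. Each of the other $k$ eigenvalues is at most $2$, so $\tr A(x)\le2k$.

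For a test function $\chi$, we have $\int\chi\,d\sigma_Z=\int(2k\chi+\langle\nabla\chi,\nabla u\rangle)\,dx$, and $|\nabla u|\le2(d_Z(0)+|x|)$. Taking $\chi$ equal to $1$ on $B_R$ and supported in $B_{2R}$, with $0\le\chi\le1$ and $|\nabla\chi|\le2/R$, we get the growth estimate. The last assertion is clear. \endproof

In particular $\sigma_Z(\{0\})=0$. The measure $\sigma_Z$ vanishes only where $Z$ is flat, in the following sense.

\begin{lemma}\label{Flat}
If $Z$ is $m$-minimal and $\sigma_Z$ vanishes on some open ball, then $Z$ contains a non-empty open subset of an affine $m$-plane.
\end{lemma}
\proof On this ball $\Delta u=2k$, so $u$ is smooth. Taking the Laplacian of \eqref{Eikonal}, we find $|\Hess u|^2=4k$. The entries of $\Hess u$ are harmonic, hence
$$0=\Delta|\Hess u|^2=2|\nabla\Hess u|^2 ,$$
and $A=\Hess u$ is constant. Differentiating \eqref{Eikonal} twice now gives $A^2=2A$. So $A/2$ is an orthogonal projection, and its rank is $k$. The point of $Z$ nearest to $x$ is $x-\frac12\nabla u(x)$, and this is an affine function of $x$ of rank $m$. \endproof

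\section{Radial measures and Laplace transforms}

\subsection{Admissible measures}
For $R>0$ and $\alpha>0$, we set
$$\mu_{\alpha,R}=\frac{1}{\Gamma(\alpha)}\big(R^2-|x|^2\big)^{\alpha-1}\,{\bf 1}_{B_R}(x)\,dx,\qquad
\mu_{0,R}(A)=\frac{\area(A\cap S_R)}{2R}.$$
Euler's integrals, or polar coordinates when $\alpha=0$, give for $a>0$ and $\beta>\alpha\ge0$
\begin{align}
\int_0^\infty e^{-aq}\,\mu_{\alpha,\sqrt q}\;dq&=a^{-\alpha}e^{-a|x|^2}dx,\label{Gauss}\\
\frac{1}{\Gamma(\beta-\alpha)}\int_0^{R^2}(R^2-q)^{\beta-\alpha-1}\mu_{\alpha,\sqrt q}\;dq&=\mu_{\beta,R}.\label{Beta}
\end{align}

\begin{definition}
A finite measure on $\R^n$ is $\alpha$-admissible if it is the sum of a non-negative multiple of the Dirac mass at the origin and of a measure $\int_0^\infty\mu_{\alpha,R}\,d\theta(R)$, where $\theta$ is a non-negative Borel measure on $(0,\infty)$.
\end{definition}

Every finite radial measure is $0$-admissible. An integrable density that is a non-increasing function of $|x|$ is a superposition of indicator functions of balls, so it is $1$-admissible. By \eqref{Beta}, a $\beta$-admissible measure is $\alpha$-admissible for $\alpha\le\beta$. By \eqref{Gauss}, radial Gaussian measures are $\alpha$-admissible for every $\alpha$.

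We will first obtain our inequalities for almost all $(R,r)$. The next lemma removes the exceptional set.

\begin{lemma}\label{Cone}
Let $Y\subset\R^n$ be non-empty, and let $\alpha\ge0$ and $R,r>0$. Then $\mu_{\alpha,R'}(Y+r')$ tends to $\mu_{\alpha,R}(Y+r)$ when $(R',r')$ tends to $(R,r)$ in the sector $r'-r\ge|R'-R|$.
\end{lemma}
\proof We have
$$\mu_{\alpha,R'}(Y+r')=R'^{\,n+2\alpha-2}\,\mu_{\alpha,1}\big(\{x: d_Y(R'x)\le r'\}\big),$$
and $\mu_{\alpha,1}$ is a finite measure carried by the closed unit ball. On this ball, $|d_Y(R'x)-d_Y(Rx)|\le|R'-R|$. So, for $(R',r')$ in the sector, the set $\{d_Y(R'x)\le r'\}$ contains $\{d_Y(Rx)\le r\}$ and is contained in $\{d_Y(Rx)\le 2r'-r\}$. These last sets decrease to $\{d_Y(Rx)\le r\}$ as $r'$ decreases to $r$. \endproof

\subsection{A positive kernel}
We put $p=\frac{n+k-2}{2}$ and, for $a,s,t>0$,
$$K(a;s,t)=\int_0^\infty(1+\lambda)^{p}\,\lambda^{-k/2}
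\exp\Big(-a\big[(1+\lambda)s^2+(1+\lambda^{-1})t^2\big]\Big)\frac{d\lambda}{\lambda}.$$
As a function of $a$, this is visibly the Laplace transform of a positive measure. We need the same property after multiplication by $\sqrt a$. This is where the assumption $n\ge3$ is used.

\begin{proposition}\label{Kernel}
For $s,t>0$, there is a non-negative measure $\omega_{s,t}$ on $[(s+t)^2,\infty)$, depending measurably on $(s,t)$, such that
$$\sqrt a\,K(a;s,t)=\int e^{-aq}\,d\omega_{s,t}(q)\qquad\hbox{for all }a>0.$$
Furthermore, $\omega_{s,t}$ has at $(s+t)^2$ an atom of mass
\begin{equation}\label{Atom}
\sqrt{\frac{\pi}{st}}\,\Big(\frac{s+t}{s}\Big)^{p}\Big(\frac st\Big)^{k/2}.
\end{equation}
\end{proposition}
\proof We write $\lambda=\frac ts e^y$ and $w(y)=(1+\lambda)^p\lambda^{-k/2}$. With $\zeta=\frac{\lambda}{1+\lambda}$, we have $(\log w)'=p\zeta-\frac k2$ and $(\log w)''=p\zeta(1-\zeta)$. Since $2p-k-1=n-3$, it follows that
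\begin{align*}
\frac{w''}{w}-\frac14&=p(p-1)\zeta^2-p(k-1)\zeta+\frac{k^2-1}{4}\\
&=\frac{k-1}{k+1}\Big(p\zeta-\frac{k+1}{2}\Big)^2+\frac{n-3}{k+1}\,p\,\zeta^2\ \ge\ 0 .
\end{align*}
The even function $W(y)=w(y)+w(-y)$ therefore satisfies $W''\ge W/4$. The function $W'\cosh\frac y2-\frac12W\sinh\frac y2$ vanishes at $0$ and has derivative $(W''-W/4)\cosh\frac y2\ge0$. Hence $W(y)/\cosh\frac y2$ is non-decreasing on $[0,\infty)$.

Next, we observe that
$$(1+\lambda)s^2+(1+\lambda^{-1})t^2=(s+t)^2+\xi^2,\qquad\hbox{where }\xi=2\sqrt{st}\,\sinh\tfrac y2 .$$
Grouping $y$ with $-y$ and taking $\xi$ as the variable, we get
$$K(a;s,t)=\frac{e^{-a(s+t)^2}}{\sqrt{st}}\int_0^\infty h(\xi)\,e^{-a\xi^2}d\xi,
\qquad h(\xi)=\frac{W(y)}{\cosh\frac y2}.$$
The function $h$ is positive, continuous, non-decreasing and of polynomial growth. The same is then true of
$$g(q)=\int_0^{\pi/2}h(\sqrt q\cos\vartheta)\,d\vartheta,\qquad q\ge0 .$$
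We write $\sqrt a=\frac{2a}{\sqrt\pi}\int_0^\infty e^{-a\xi'^2}d\xi'$, use polar coordinates in the plane $(\xi,\xi')$ and integrate by parts. This gives
$$\sqrt a\int_0^\infty h(\xi)e^{-a\xi^2}d\xi=\frac{a}{\sqrt\pi}\int_0^\infty g(q)e^{-aq}dq
=\frac{1}{\sqrt\pi}\Big(g(0)+\int_0^\infty e^{-aq}\,dg(q)\Big).$$
We take for $\omega_{s,t}$ the translate by $(s+t)^2$ of the measure $(\pi st)^{-1/2}\big(g(0)\delta_0+dg\big)$. It is measurable in $(s,t)$ because $g$ is continuous in $(q,s,t)$. Finally $g(0)=\pi w(0)$, which gives \eqref{Atom}. \endproof

\section{Tubes in Euclidean space}

In this section, $Z\subset\R^n$ is an $m$-minimal set and $E$ is an affine $m$-plane with $d_E(0)=d_Z(0)$. For a non-empty set $Y$ and $a,b>0$, we put
$$\mathcal{G}_Y(a,b)=\int_{\R^n}e^{-a|x|^2-b\,d_Y(x)^2}\,dx .$$
We fix a unit vector $e$ in $\R^{k+2}$. Let us first compute the difference of these integrals for $Z$ and $E$.

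\begin{proposition}\label{Defect}
For all $a,b>0$, we have
$$\frac{\mathcal{G}_Z(a,b)-\mathcal{G}_E(a,b)}{b}
=\frac{a^{k/2}}{4\pi^{k/2+1}}\int_{\R^n}\int_{\R^{k+2}}
K\big(a;|x|,|\eta-d_Z(x)e|\big)\,e^{-b|\eta|^2}\,d\eta\;d\sigma_Z(x).$$
\end{proposition}
\proof Let $P^N_\tau(x)=(4\pi\tau)^{-N/2}e^{-|x|^2/4\tau}$ be the heat kernel of $\R^N$. For $\tau,v\ge0$, we set
$$H_\tau(v)=(1+4b\tau)^{-k/2}\exp\Big(-\frac{bv}{1+4b\tau}\Big).$$
The function $H_\tau(|\cdot|^2)$ solves the heat equation in $\R^k$, that is
$$\partial_\tau H_\tau=4vH_\tau''+2kH_\tau'.$$
The same Gaussian computation in $\R^{k+2}$ shows that, for $\tau>0$,
\begin{equation}\label{Shift}
-H'_\tau(v)=b\int_{\R^{k+2}}P^{k+2}_\tau(\eta-\sqrt v\,e)\,e^{-b|\eta|^2}d\eta .
\end{equation}

Let $u=d_Z^2$. The function $H'_\tau(u)$ is locally Lipschitz, and $\nabla u$ is locally bounded with divergence $2k-\sigma_Z$. By the product rule and \eqref{Eikonal}, we have the equality of measures
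$$\Delta\big(H_\tau(u)\big)=4uH''_\tau(u)+H'_\tau(u)(2k-\sigma_Z)=(\partial_\tau H_\tau)(u)-H'_\tau(u)\,\sigma_Z .$$
Let $T=\frac1{4a}$ and, for $0<\tau\le T$, let
$$I(\tau)=\int_{\R^n}P^n_\tau(x)\,H_{T-\tau}(u(x))\,dx .$$
Since $\nabla u$ and $\sigma_Z$ have polynomial growth, we can differentiate under the integral sign and move the Laplacian from $P^n_\tau$ to the other factor. We find
$$I'(\tau)=-\int_{\R^n}P^n_\tau(x)\,H'_{T-\tau}(u(x))\,d\sigma_Z(x).$$
Now $I(T)=(a/\pi)^{n/2}\mathcal{G}_Z(a,b)$, and $I(\tau)$ tends to $H_T(d_Z(0)^2)$ as $\tau\to0$. Applied to $E$, for which $\sigma_E=0$, the same argument shows that this limit is $(a/\pi)^{n/2}\mathcal{G}_E(a,b)$. By \eqref{Shift} and Tonelli's theorem, $(\mathcal{G}_Z-\mathcal{G}_E)/b$ is thus the integral, with respect to $e^{-b|\eta|^2}d\eta\,d\sigma_Z(x)$, of
$$\Big(\frac\pi a\Big)^{n/2}\int_0^TP^n_\tau(x)\,P^{k+2}_{T-\tau}\big(\eta-d_Z(x)e\big)\,d\tau .$$
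Put $s=|x|$ and $t=|\eta-d_Z(x)e|$. Both are positive almost everywhere. With $\tau=T/(1+\lambda)$, we have $|d\tau|=\frac{d\lambda}{4a(1+\lambda)^2}$ and
\begin{align*}
(\pi/a)^{n/2}P^n_\tau(x)&=(1+\lambda)^{n/2}e^{-a(1+\lambda)s^2},\\
P^{k+2}_{T-\tau}\big(\eta-d_Z(x)e\big)&=\Big(\frac{a(1+\lambda)}{\pi\lambda}\Big)^{k/2+1}e^{-a(1+\lambda^{-1})t^2}.
\end{align*}
So the last integral equals $\frac{a^{k/2}}{4\pi^{k/2+1}}K(a;s,t)$. \endproof

We are ready for the Euclidean inequality.

\begin{theorem}\label{MainTheorem}
Let $n\ge3$, let $Z\subset\R^n$ be an $m$-minimal set and let $E$ be an affine $m$-plane at the same distance from the origin. Let $\alpha=\frac{k-1}{2}$, where $k=n-m$. Then, for every $\alpha$-admissible measure $\mu$ and every $r>0$,
$$\mu(Z+r)\ge\mu(E+r).$$
\end{theorem}
\proof The Dirac mass at the origin gives the same value to $Z+r$ and $E+r$, so it suffices to treat the measures $\mu_{\alpha,R}$. For a non-empty set $Y$ and $q,v>0$, let
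$$\Phi_Y(q,v)=\mu_{\alpha,\sqrt q}\,\big(Y+\sqrt v\,\big).$$
By \eqref{Gauss} and the equality $\int_{d^2}^\infty e^{-bv}dv=e^{-bd^2}/b$, we have
$$\int_0^\infty\!\!\int_0^\infty e^{-aq-bv}\,\Phi_Y(q,v)\,dq\,dv=\frac{\mathcal{G}_Y(a,b)}{a^{\alpha}\,b}.$$
Since $\frac k2-\alpha=\frac12$, Propositions \ref{Defect} and \ref{Kernel} show that $(\mathcal{G}_Z-\mathcal{G}_E)/(a^\alpha b)$ is the Laplace transform of the non-negative measure
\begin{equation}\label{Theta}
\Theta=\frac{1}{4\pi^{k/2+1}}\int_{\R^n}\int_{\R^{k+2}}
\omega_{|x|,\,|\eta-d_Z(x)e|}\otimes\delta_{|\eta|^2}\;d\eta\;d\sigma_Z(x)
\end{equation}
in the variables $(q,v)$. Two non-negative measures on $[0,\infty)^2$ whose Laplace transforms are finite and equal for all $a,b>0$ coincide. Therefore
\begin{equation}\label{Identity}
\Phi_Z\,dq\,dv=\Phi_E\,dq\,dv+\Theta .
\end{equation}
In particular $\mu_{\alpha,R}(Z+r)\ge\mu_{\alpha,R}(E+r)$ for almost all $(R,r)$. Any pair $(R,r)$ is a limit of such pairs taken in the sector of Lemma \ref{Cone}, and this lemma gives the inequality at $(R,r)$. \endproof

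\begin{corollary}\label{Decreasing}
Assume that $k\le3$. Then $\mu(Z+r)\ge\mu(E+r)$ for all $r>0$ and every finite measure $\mu$ whose density is a non-increasing function of $|x|$. This applies to every complex hypersurface of $\mathbb{C}^N$, $N\ge2$.
\end{corollary}
\proof Such a measure is $1$-admissible, and $\frac{k-1}2\le1$. \endproof

The theorem also has a local form.

\begin{corollary}\label{Local}
Let $Z$ be $m$-minimal in $B_L$ and let $E$ be an affine $m$-plane with $d_E(0)=d_Z(0)$. If $\alpha\ge\frac{k-1}2$ and $R+r<L$, then
$$\mu_{\alpha,R}(Z+r)\ge\mu_{\alpha,R}(E+r).$$
In particular, if $k\le3$, then $\vol\big((Z+r)\cap B_R\big)\ge\vol\big((E+r)\cap B_R\big)$.
\end{corollary}
\proof By Lemma \ref{Examples}, the set $Z'=Z\cup(\R^n\setminus B_L)$ is $m$-minimal. It is at the same distance from the origin as $Z$, and $Z'+r$ coincides with $Z+r$ on the closure of $B_R$. We apply the theorem to $Z'$. \endproof

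\begin{remark}
{\rm Gaussian measures are admissible in every codimension. For them, Proposition \ref{Kernel} is not needed: one only inverts the Laplace transform in $b$ in Proposition \ref{Defect}. This gives a proof of the Gaussian inequality without stochastic processes, as asked for in the introduction of \cite{Klartag}.}
\end{remark}

\section{Tubes in hyperbolic space and in the sphere}

We now consider hypersurfaces in the space forms $\mathbb{H}^n$ and $\mathbb{S}^n$ of curvature $-1$ and $1$. We fix an origin $o$, write $\rho$ for the distance to $o$, and use $B_R$ and $S_R$ for the geodesic balls and spheres about $o$. We put $\nu=\frac{n-1}{2}\ge1$. The Laplace transform is replaced here by a comparison principle for the wave operator on the triangle
$$\mathcal{T}=\{(R,r): R>0,\ r>0,\ R+r<L\},\qquad 0<L<\infty .$$

\begin{lemma}\label{Wave}
Let $\delta\ge0$, $\kappa\ge1$ and $C>0$. Let $V$ be a Borel function on $\mathcal{T}$ with the following properties.
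\begin{enumerate}
\item $|V(R,r)|\le CR^\kappa$, and $V(R',r')\to V(R,r)$ when $(R',r')\to(R,r)$ in the sector $r'-r\ge|R'-R|$.
\item $V=0$ where $r\ge\delta+R$, and $V\ge0$ where $r\le\delta-R$. Furthermore $V_-$ tends to $0$ at each point $(R,r)$ with $R>0$, $r=(\delta-R)_+$ and $R+r<L$.
\item $V_{RR}-V_{rr}\ge QV$ in the sense of distributions, where $Q$ is continuous on $\mathcal{T}$ and $0\le Q\le\kappa(\kappa-1)R^{-2}+C$.
\end{enumerate}
Then $V\ge0$ on $\mathcal{T}$.
\end{lemma}
\proof Let $D\subset\mathcal{T}$ be a closed rectangle with vertices
$$P_0=(R,r),\ \ P_1=(R-a,r+a),\ \ P_2=(R-b,r-b),\ \ P_3=(R-a-b,r+a-b),$$
where $a,b>0$. For a smooth function $F$, the integral of $F_{RR}-F_{rr}$ over $D$ is $2\big(F(P_0)-F(P_1)-F(P_2)+F(P_3)\big)$. We apply this to mollifications of $V$ that average only over the sectors in (1). They converge to $V$ at every point, boundedly on $D$. By (3), we obtain
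\begin{equation}\label{Rectangle}
V(P_0)-V(P_1)-V(P_2)+V(P_3)\ge\frac12\iint_DQV\ge-\frac12\iint_DQV_- .
\end{equation}

Let $(R,r)\in\mathcal{T}$ with $|r-\delta|<R$. We choose $a=\frac12(\delta+R-r)$. Then $P_1$ and $P_3$ lie on the line $r'=\delta+R'$, where $V$ vanishes. The rectangle is contained in $\mathcal{T}$ as long as
$$b<b_0=\min\big(r,\tfrac12(R+r-\delta)\big).$$
As $b\to b_0$, the vertex $P_2$ tends to a point $(R',r')$ with $r'=(\delta-R')_+$. So $V_-(P_2)\to0$, by (2) if $R'>0$ and by (1) if $R'=0$. Hence \eqref{Rectangle} gives
\begin{equation}\label{Volterra}
V_-(R,r)\le\frac12\iint_{\mathcal{T}\cap\{|r'-r|\le R-R'\}}QV_-\;dR'\,dr' .
\end{equation}
This is also true if $|r-\delta|\ge R$, because then $V_-(R,r)=0$.

Let $v(R)=\int_0^{L-R}V_-(R,r)\,dr$. By (1) and (2), $v(R)\le2CR^{\kappa+1}$. Thus
$$\Lambda(R)=\sup_{0<R'\le R}\frac{v(R')}{R'^{\,\kappa+1}}$$
is bounded and non-decreasing. Integrating \eqref{Volterra} in $r$, we find
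\begin{align*}
v(R)&\le\int_0^R(R-R')\Big(\frac{\kappa(\kappa-1)}{R'^2}+C\Big)v(R')\,dR'\\
&\le R^{\kappa+1}\Big(\frac{\kappa-1}{\kappa+1}\,\Lambda(R)+CL\int_0^R\Lambda(R')\,dR'\Big).
\end{align*}
The last bracket is non-decreasing in $R$, so $\frac{2}{\kappa+1}\Lambda(R)\le CL\int_0^R\Lambda$. By Gr\"onwall's lemma, $\Lambda=0$. Therefore $V_-$ vanishes almost everywhere, and then everywhere by \eqref{Volterra}. \endproof

Let $Z$ be the image of a proper minimal immersion of a non-empty $(n-1)$-manifold without boundary into $B_L$. In the sphere, we assume that $L\le\frac\pi2$. We write $d=d_Z$, and we let $E$ be a complete totally geodesic hypersurface at distance $\delta=d(o)$ from $o$. We set
$$
\begin{array}{lll}
c(R)=\coth R, & \ell(t)=\tanh t & \hbox{in }\mathbb{H}^n,\\[2pt]
c(R)=\cot R, & \ell(t)=-\tan t & \hbox{in }\mathbb{S}^n .
\end{array}
$$
Then $\Delta\rho=2\nu\,c(\rho)$. On the open set $\{d>0,\ \rho+d<L\}$, the distance to $Z$ is attained, $d$ is locally semi-concave, and
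\begin{equation}\label{HK}
\Delta d\le2\nu\,\ell(d)\quad\hbox{as measures, with equality for }E.
\end{equation}
This is the classical Laplacian comparison for a minimal hypersurface (see \cite{HK}). Indeed, off the cut locus, $\Delta d=\sum_i\frac{\ell(d)-\kappa_i}{1-\kappa_i|\ell(d)|}$, where the $\kappa_i$ are the principal curvatures at the nearest point. The denominators are positive, each term is a concave function of $\kappa_i$, and $\sum_i\kappa_i=0$. The cut locus has measure zero and the singular part of $\Delta d$ is non-positive.

The key point is that the unknown angle between $\nabla\rho$ and $\nabla d$ can be eliminated.

\begin{lemma}\label{Cross}
Let $G(R,t)$ be a smooth function on $[0,\infty)^2$ with compact support in $\{R+t<L\}$. Assume that $G_R=0$ near $R=0$, that $G_t=0$ near $t=0$ and that $G_t\le0$. Then
$$\int\Big(G_{RR}+2\nu\,c(R)\,G_R-G_{tt}-2\nu\,\ell(t)\,G_t\Big)(\rho,d)\;d\vol\ \ge\ 0,$$
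with equality when $Z$ is replaced by $E$.
\end{lemma}
\proof The vector field $X=G_R(\rho,d)\nabla\rho-G_t(\rho,d)\nabla d$ is bounded and has compact support in $\{\rho+d<L\}$. In its divergence, the two terms $G_{Rt}\langle\nabla\rho,\nabla d\rangle$ cancel. Since $|\nabla d|=1$ almost everywhere on $\{d>0\}$, we get
$$\operatorname{div}X=G_{RR}+G_R\,\Delta\rho-G_{tt}-G_t\,\Delta d .$$
This measure has total mass zero, and we conclude with \eqref{HK}. \endproof

\begin{theorem}\label{Hyperbolic}
In $\mathbb{H}^n$, for all $R,r>0$ with $R+r<L$, we have
$$\area\big((Z+r)\cap S_R\big)\ge\area\big((E+r)\cap S_R\big).$$
\end{theorem}
\proof Let $N_Z(R,r)$ be the proportion of $S_R$ covered by $Z+r$, and define $N_E$ in the same way. For a non-negative $\varphi\in C_c^\infty(\mathcal{T})$, we apply Lemma \ref{Cross} to $G(R,t)=\int_t^\infty\varphi(R,r)\,dr$. If $F(R,t)$ denotes the integrand in this lemma, then polar coordinates give
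$$\int F(\rho,d)\,d\vol=-\iint F_t(R,r)\,N_Z(R,r)\,\area(S_R)\,dR\,dr .$$
Subtracting the equality for $E$, we obtain
$$\iint\Big(\varphi_{RR}+2\nu\coth R\;\varphi_R-\varphi_{rr}-2\nu\,(\varphi\tanh r)_r\Big)(N_Z-N_E)\sinh^{2\nu}R\;dR\,dr\ge0 .$$
We put $\varphi=\psi\,\sinh^{-\nu}R\,\cosh^{-\nu}r$ and
$$V=\frac{\sinh^{\nu}R}{\cosh^{\nu}r}\,(N_Z-N_E).$$
The inequality becomes $\iint(\psi_{RR}-\psi_{rr}-Q\psi)V\ge0$ for all non-negative $\psi\in C_c^\infty(\mathcal{T})$, where
$$Q=\Big(\nu^2+\frac{\nu(\nu-1)}{\sinh^2R}\Big)-\Big(\nu^2-\frac{\nu(\nu+1)}{\cosh^2r}\Big)
=\frac{\nu(\nu-1)}{\sinh^2R}+\frac{\nu(\nu+1)}{\cosh^2r}.$$
This is condition (3) of Lemma \ref{Wave} with $\kappa=\nu$. The bound in (1) is clear, and the continuity is proved as in Lemma \ref{Cone}, by moving along the geodesics from $o$. If $r\ge\delta+R$, then $N_Z=N_E=1$. Finally $N_Z\ge0$, while $N_E$ is continuous for $R>0$, $r\ge0$ and vanishes for $r\le(\delta-R)_+$. So (2) holds as well, and $V\ge0$. \endproof

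\begin{theorem}\label{Spherical}
In $\mathbb{S}^n$, for all $R,r>0$ with $R+r<L\le\frac\pi2$, we have
$$\vol\big((Z+r)\cap B_R\big)\ge\vol\big((E+r)\cap B_R\big).$$
\end{theorem}
\proof Decreasing $L$ slightly, we can assume that $L<\frac\pi2$. This time, let $N_Z(R,r)=\vol((Z+r)\cap B_R)$, and similarly for $E$. For a non-negative $\varphi\in C_c^\infty(\mathcal{T})$, we apply Lemma \ref{Cross} to
$$G(R,t)=\int_R^\infty\!\!\int_t^\infty\varphi(R',r')\,dr'\,dR'.$$
Since $\int F(\rho,d)\,d\vol=\iint F_{Rt}\,N_Z\,dR\,dr$, we obtain
$$\iint\Big(\varphi_{RR}+2\nu\,(\varphi\cot R)_R-\varphi_{rr}+2\nu\,(\varphi\tan r)_r\Big)(N_Z-N_E)\,dR\,dr\ge0 .$$
With $\varphi=\psi\,\sin^{-\nu}R\,\cos^{-\nu}r$, this says that
$$V=\frac{N_Z-N_E}{\sin^\nu R\,\cos^\nu r}$$
satisfies $V_{RR}-V_{rr}\ge QV$, where
$$Q=\nu(\nu+1)\Big(\frac1{\sin^2R}-\frac1{\cos^2r}\Big).$$
We have $Q\ge0$ because $R+r<\frac\pi2$. Furthermore $|V|\le CR^{n-\nu}=CR^{\nu+1}$. The functions $N_Z$ and $N_E$ are Lipschitz in $R$, uniformly in $r$, and right continuous in $r$. Hence conditions (1) and (3) of Lemma \ref{Wave} hold with $\kappa=\nu+1$. Condition (2) is checked as before, and so $V\ge0$. \endproof

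\section{Minimal hypersurfaces and radial measures}

We come back to $\R^n$ and take $k=1$. In this case, the atom found in Proposition \ref{Kernel} gives an explicit remainder. For an $(n-1)$-minimal set $Z$ and $R,r>0$, we consider the open set
$$O_{R,r}=\big\{x\ne0\ :\ |d_Z(x)-r|<R-|x|<d_Z(x)+r\big\}.$$
It consists of the points $x\ne0$ for which $d_Z(x)$, $r$ and $R-|x|$ are the sides of a non-degenerate triangle. In particular $d_Z>0$ on $O_{R,r}$.

\begin{theorem}\label{Hypersurface}
Let $n\ge3$, let $Z\subset\R^n$ be an $(n-1)$-minimal set and let $E$ be a hyperplane at the same distance from the origin. For all $R,r>0$, we have
$$\area\big((Z+r)\cap S_R\big)-\area\big((E+r)\cap S_R\big)\ \ge\
\frac14\int_{O_{R,r}}\Big(\frac{R}{|x|}\Big)^{\frac{n-1}2}\frac{d\sigma_Z(x)}{d_Z(x)}\ \ge\ 0 .$$
\end{theorem}
\proof Let $A(R,r)$ be the difference of the areas and let $J(R,r)$ be the middle term. In the coordinates $R=\sqrt q$ and $r=\sqrt v$, equality \eqref{Identity} reads
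$$\Theta=2r\,A(R,r)\,dR\,dr .$$
In \eqref{Theta}, we keep only the points $x$ with $d_Z(x)>0$ and only the atom of $\omega_{s,t}$, where $s=|x|$ and $t=|\eta-d_Z(x)e|$. This atom lies at $R=s+t$. By \eqref{Atom}, its mass is $\sqrt\pi\,(R/s)^{\frac{n-1}2}/t$. The point $\eta$ ranges over $\R^3$, and $r=|\eta|$. For $d>0$, the image of the Lebesgue measure under $\eta\mapsto(|\eta-de|,|\eta|)$ is
$$\frac{2\pi\,t\,r}{d}\,{\bf 1}_{\{|d-r|<t<d+r\}}\,dt\,dr .$$
Collecting the constants, we find $\Theta\ge2r\,J(R,r)\,dR\,dr$. Hence $A\ge J$ almost everywhere. The integrand of $J$, extended by zero outside $O_{R,r}$, is lower semi-continuous in $(R,r)$. So is $J$, by Fatou's lemma. Lemma \ref{Cone} then gives $A\ge J$ everywhere. \endproof

\begin{remark}
{\rm The constant $\frac14$ is sharp for $n=3$. Let $Z$ be the union of the planes $x_1=0$ and $x_1=2h$, with $r<h$ and $2h+r<R$. By Archimedes' theorem, the difference of the areas is $4\pi Rr$. The measure $\sigma_Z$ is $4h$ times the area measure of the plane $x_1=h$, and the middle term is also $4\pi Rr$.}
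\end{remark}

This settles the question of Akopyan and Karasev for minimal hypersurfaces and radial measures.

\begin{corollary}\label{Answer}
Let $Z\subset\R^n$, $n\ge3$, be a properly immersed minimal hypersurface, or more generally the support of a non-zero stationary $(n-1)$-varifold. Let $E$ be a hyperplane at the same distance from the origin. Then, for every finite radial measure $\mu$ and every $r>0$,
$$\mu(Z+r)\ge\mu(E+r).$$
The same holds when $Z$ is the complement of a mean convex domain as in Lemma \ref{Examples}.
\end{corollary}
\proof These sets are $(n-1)$-minimal by Lemma \ref{Examples}. We integrate the inequality of Theorem \ref{Hypersurface} in $R$. A mass at the origin contributes equally to both sides. \endproof

It remains to discuss equality. Let $\delta=d_Z(0)$. If $r\ge\delta+R$, both tubes contain $S_R$, and if $r\le\delta-R$, the tube $E+r$ meets $S_R$ in at most one point. The non-trivial range is therefore $|\delta-r|<R$.

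\begin{corollary}\label{Equality}
Let $Z\subset\R^n$, $n\ge3$, be the image of a proper minimal immersion of a connected $(n-1)$-manifold without boundary, and let $E$ be a hyperplane at the same distance $\delta$ from the origin. If
$$\area\big((Z+r)\cap S_R\big)=\area\big((E+r)\cap S_R\big)$$
for one pair of positive numbers $(R,r)$ with $|\delta-r|<R$, then $Z$ is a hyperplane.
\end{corollary}
\proof The right-hand side is less than $\area(S_R)$, so $d_Z>r$ at some point of $S_R$. For $r'<r$ close to $r$, the set $(E+r')\cap S_R$ has positive area. By Theorem \ref{Hypersurface}, $d_Z\le r'<r$ at some point of $S_R$. Hence, for a small $\epsilon<\min(R,2r)$, the function $d_Z-r$ takes both signs on the connected set $S_{R-\epsilon}$, and it vanishes at some point. This point belongs to $O_{R,r}$.

Thus $O_{R,r}$ is a non-empty open set, and $\sigma_Z$ vanishes on it by Theorem \ref{Hypersurface}. By Lemma \ref{Flat}, $Z$ contains an open subset of a hyperplane. An affine function defining this hyperplane is harmonic on the immersed manifold, hence real analytic, and it vanishes on a set of positive measure. So it vanishes identically. The set $Z$ is then open and closed in the hyperplane, and is equal to it. \endproof

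\begin{thebibliography}{99}

\bibitem{AK} A. Akopyan and R. Karasev, \emph{Gromov's waist of non-radial Gaussian measures and radial non-Gaussian measures}, in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2256, Springer, 2020; arXiv:1808.07350.

\bibitem{AO} H. Alexander and R. Osserman, \emph{Area bounds for various classes of surfaces}, Amer. J. Math. 97 (1975), 753--769.

\bibitem{AS} L. Ambrosio and H. M. Soner, \emph{Level set approach to mean curvature flow in arbitrary codimension}, J. Differential Geom. 43 (1996), 693--737.

\bibitem{Asgeirsson} L. \'Asgeirsson, \emph{\"Uber eine Mittelwertseigenschaft von L\"osungen homogener linearer partieller Differentialgleichungen 2. Ordnung mit konstanten Koeffizienten}, Math. Ann. 113 (1937), 321--346.

\bibitem{BH} S. Brendle and P.-K. Hung, \emph{Area bounds for minimal surfaces that pass through a prescribed point in a ball}, Geom. Funct. Anal. 27 (2017), 235--239.

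\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{Gromov} M. Gromov, \emph{Isoperimetry of waists and concentration of maps}, Geom. Funct. Anal. 13 (2003), 178--215.

\bibitem{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 451--470.

\bibitem{Klartag} B. Klartag, \emph{Eldan's stochastic localization and tubular neighborhoods of complex-analytic sets}, J. Geom. Anal. 28 (2018), 2008--2027; arXiv:1702.02315.

\bibitem{NZ} K. Naff and J. J. Zhu, \emph{The prescribed point area estimate for minimal submanifolds in constant curvature}, arXiv:2206.08302.

\bibitem{Thompson} J. Thompson, \emph{Brownian motion and the distance to a submanifold}, Potential Anal. 45 (2016), 485--508.

\bibitem{Weinstein} A. Weinstein, \emph{On a Cauchy problem with subharmonic initial values}, Ann. Mat. Pura Appl. (4) 43 (1957), 325--340.

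\bibitem{White} B. White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. 102 (2016), 501--535.

\end{thebibliography}

\end{document}
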